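\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newenvironment{proof}{\noindent {\it Proof.}}{\hfill$\Box$\medskip}
\newenvironment{proof1}{\noindent {\it Proof }}{\hfill$\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{{\bf e}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{\bf Uniform justification of the coupled-mode approximation \\
in narrow spectral gaps of a periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stationary coupled-mode system provides explicit approximations of gap
solitons of the one-dimensional Gross--Pitaevskii equation. It has been
justified for even potentials and for frequencies at a fixed relative
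distance from the edges of the gap. We justify it in every narrow gap of an
arbitrary locally integrable periodic potential by means of Hamiltonian
reductions in the phase plane. At least two gap solitons are constructed.
The relative error is of the order of the gap width, pointwise on the whole
line and uniformly across the gap, including the edge where the solitons
decay algebraically. Conversely, every ground state obeys the approximation.
For a potential of size $\epsilon$, the error bound $\epsilon^{5/6}$ of
Pelinovsky and Schneider is improved to $\epsilon^{3/2}$, which is shown to
be optimal.
\end{abstract}

\section{Introduction}

Light in a nonlinear grating and a condensate in an optical lattice are both
modelled by the Gross--Pitaevskii equation
$iE_t=-E_{xx}+V(x)E+\sigma|E|^2E$, where $V$ is real and $2\pi$-periodic and
$\sigma=\pm1$. Its standing waves $E=U(x)e^{-i\lambda t}$ satisfy
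\begin{equation}\label{stationary}
U''+\lambda U-V(x)U=\sigma|U|^2U,\qquad x\in\R .
\end{equation}
Localized solutions with $\lambda$ in a spectral gap of $L=-\partial_x^2+V$
are called gap solitons. Variational methods give their existence inside a
gap \cite{Pankov} and at one of its two edges \cite{BD,Med,WZ}, but do not
describe their shape.

In a narrow gap the shape is predicted by coupled-mode theory \cite{SS}. Let
$V=-\epsilon W$ with $\epsilon>0$ and $W=\sum_{m\neq0}w_{2m}e^{imx}$, and let
$\lambda=\frac{n^2}{4}+\epsilon\Omega$ with $n\in\mathbb N$. The prediction
for real solutions is
\begin{equation}\label{classical}
U_{\rm cm}(x)=\sqrt\epsilon\left[a(\epsilon x)e^{\frac{inx}{2}}
+\bar a(\epsilon x)e^{-\frac{inx}{2}}\right],\qquad
ina'+\Omega a+w_{2n}\bar a=3\sigma|a|^2a .
\end{equation}
Pelinovsky and Schneider \cite[Theorem 2]{PS} proved that there is a gap
soliton with $\|U-U_{\rm cm}\|_{L^\infty}\le C\epsilon^{5/6}$ if $W$ is
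smooth and even and $\Omega$ is fixed with $|\Omega|<|w_{2n}|$. Their
Remarks 1 and 2 single out two cases that their proof does not reach: the
algebraic soliton at the edge of the gap, and potentials that are not even.
Recently, Borrelli, Danesi, Dovetta and Tentarelli \cite{BDDT} treated gaps
opened by a perturbation of size $\epsilon$ at a Dirac point of a potential
of finite size, with an error $O(\epsilon)$ in $H^2(\R)$. They also assume
smooth even potentials, a gap that opens at first order in $\epsilon$, and a
fixed interior point of the rescaled gap.

We remove all of these restrictions. Recall \cite{BES} that the eigenvalues
of $L$ on $4\pi$-periodic functions form a sequence
$\lambda_0<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\lambda_2^+<\dots$, that
the eigenfunctions for $\lambda_n^\pm$ satisfy $u(x+2\pi)=(-1)^nu(x)$, and
that the finite gaps of $L$ on the line are the nonempty intervals
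$(\lambda_n^-,\lambda_n^+)$. Our only hypothesis is the following.

\begin{assumption}\label{assumption}
The potential $V$ is real and $2\pi$-periodic with
$\|V\|_{L^1(0,2\pi)}\le K$. The width $\gamma=\lambda_n^+-\lambda_n^-$ of the
$n$-th gap satisfies $0<\gamma\le\eta_0n$, where $\eta_0>0$ is a sufficiently
small number that depends only on $K$.
\end{assumption}

This covers the gaps opened by a small potential or by a small perturbation
of a Dirac point, at whatever order they open. Since
$\lambda_n^\pm=\frac{n^2}4+O(1)$ as $n\to\infty$, it also covers all but
finitely many open gaps of any fixed potential. Unless stated otherwise,
the constants $C$ and those implied by $O(\cdot)$ and $\asymp$ depend only on
$K$. The mean value over $x\in[0,2\pi]$ is denoted by $\langle\cdot\rangle$.

Label the two edges $\lambda_\phi,\lambda_\psi$ so that
$\lambda_\psi-\lambda_\phi=\sigma\gamma$, and parametrize the closed gap by
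\begin{equation}\label{mu}
\lambda=\lambda_\phi+\sigma\gamma\mu,\qquad 0\le\mu\le1,\qquad k=\sqrt{1-\mu}.
\end{equation}
Let $\phi,\psi$ be the corresponding real eigenfunctions, with
$\langle\phi^2\rangle=\langle\psi^2\rangle=1$ and
$\langle\phi\psi\rangle=0$. Put
\[
\Phi(x)=\begin{pmatrix}\phi&\psi\\ \phi'/n&\psi'/n\end{pmatrix},\qquad
D(x)=\sigma(\phi\psi'-\phi'\psi),\qquad h=\frac{\gamma}{\langle D\rangle},
\qquad N(P,Q)=\langle(P\phi+Q\psi)^4\rangle .
\]
Lemma \ref{lemma-frame} shows that $|D|\asymp n$. We choose the sign of
$\psi$ so that $D>0$; then $h\asymp\gamma/n$ is our small parameter. For
$\mu>0$, the ansatz $U\approx\sqrt\gamma(P\phi+Q\psi)$ with amplitudes
depending on $y=h\sqrt\mu\,x$ leads to the coupled-mode system
\begin{equation}\label{cme}
\sqrt\mu\,\dot P=-k^2Q-\tfrac14\partial_QN,\qquad
\sqrt\mu\,\dot Q=-\mu P+\tfrac14\partial_PN .
\end{equation}
It has the explicit homoclinic orbit
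\begin{equation}\label{soliton}
Z(y)=\frac{\sqrt{2\mu}\;\be(y)}{\sqrt{N(\be(y))}},\qquad
\be(y)=\begin{pmatrix}\cosh ky\\ \sqrt\mu\,\Sigma(y)\end{pmatrix},\qquad
\Sigma(y)=\frac{\sinh ky}{k},
\end{equation}
where $\Sigma(y)=y$ if $k=0$. We write $\rho=|\be|=\sqrt{1+\Sigma^2}$, so that
$|Z|\asymp\sqrt\mu/\rho$. The orbit shrinks to zero as $\mu\to0$ and decays
only algebraically if $\mu=1$.

\begin{definition}
A solution $U:\R\to\mathbb C$ of (\ref{stationary}) is called {\em decaying}
if $U\not\equiv0$ and $U(x)\to0$ as $|x|\to\infty$. Two solutions are
{\em equivalent} if $U_2(x)=e^{i\alpha}U_1(x+2\pi j)$ for some $\alpha\in\R$
and $j\in\mathbb Z$.
\end{definition}

Our main result is the persistence of the orbit (\ref{soliton}).

\begin{theorem}\label{theorem-main}
Let Assumption \ref{assumption} hold and let $\lambda$ be given by
(\ref{mu}) with $0<\mu\le1$. There is a number $\delta=h\sqrt\mu\,(1+O(h))$
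with the following property. Equation (\ref{stationary}) has at least two
inequivalent real solutions $U\in H^1(\R)$, each of which satisfies, for some
$x_0\in[0,2\pi)$ and all $x\in\R$,
\begin{equation}\label{bound}
\left|\begin{pmatrix}U(x)\\U'(x)/n\end{pmatrix}-\sqrt\gamma\,\Phi(x)Z(y)\right|
\le Ch\,\frac{\sqrt{\gamma\mu}}{\rho(y)},\qquad y=\delta(x-x_0).
\end{equation}
The constants $\eta_0$ and $C$ depend only on $K$, and not on $V$, $n$ or
$\mu$. If $V$ is even, one can take $x_0=0$ and $x_0=\pi$, and each of the two
solutions is even or odd about its $x_0$.
\end{theorem}

The leading term in (\ref{bound}) has length
$\asymp\sqrt{\gamma\mu}/\rho(y)$. Hence the relative error is $O(h)$ at every
point of the line, and therefore also in every $L^p$ norm in which the
leading term is finite. For $\mu<1$, the number $k\delta$ is the exact
Floquet exponent of $L-\lambda$. For $\mu=1$, the frequency belongs to the
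spectrum of $L$ and the theorem gives the persistence of the algebraic
soliton.

The next result is a converse, in which the solution is not assumed to be
small. Put $\mathcal I=\gamma^2\delta^{-1}\int_\R N(Z(y))\,dy$.

\begin{theorem}\label{theorem-converse}
Let Assumption \ref{assumption} hold and let $\lambda$ be given by
(\ref{mu}). Every decaying solution is equivalent to a real one. If
$0<\mu\le1$, every real decaying solution $U$ has the following properties.
\begin{itemize}
\item[(i)] There is $x_+\in\R$ such that $U$ or $-U$ satisfies (\ref{bound})
with $x_0=x_+$ for all $x\ge x_+$. Likewise, there is $x_-\in\R$ such that
$U$ or $-U$ satisfies (\ref{bound}) with $x_0=x_-$ for all $x\le x_-$.
\item[(ii)] Either $U$ or $-U$ satisfies (\ref{bound}) on the whole line for
some $x_0\in\R$, and then $\int_\R U^4dx=(1+O(h))\mathcal I$, or else
$\int_\R U^4dx\ge\frac32\mathcal I$.
\end{itemize}
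If $\mu=0$, equation (\ref{stationary}) has no nonzero solution in $H^1(\R)$.
\end{theorem}

The action of a decaying solution has absolute value $\frac14\int|U|^4dx$,
and ground states are the decaying solutions that minimize this quantity. By
Theorem \ref{theorem-main} and part (ii), every ground state is equivalent to
a solution that satisfies (\ref{bound}) on $\R$. By part (i), at $\mu=1$ every
decaying solution belongs to $H^1(\R)$, with $|U|+|U'|$ of exact order
$1/|x|$. The last assertion shows that Theorem \ref{theorem-main} covers all
points of the closed gap at which nonzero $H^1$ solutions exist.

We now return to small potentials. Write
$w_{2n}=\sigma|w_{2n}|e^{2i\theta}$ and $\Omega=\sigma|w_{2n}|(2\mu-1)$. The
homoclinic orbit of the amplitude equation in (\ref{classical}) is
\begin{equation}\label{amplitude}
a(\xi)=\sqrt{\frac{4\mu|w_{2n}|}{3}}\;
\frac{e^{i\theta}}{\cosh ky+i\sigma\sqrt\mu\,\Sigma(y)},\qquad
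y=\frac{2|w_{2n}|\sqrt\mu}{n}\,\xi .
\end{equation}

\begin{theorem}\label{theorem-small}
Let $V=-\epsilon W$, where $W\in L^1_{\rm loc}(\R)$ is real, $2\pi$-periodic
and of zero mean. Fix $n$ with $w_{2n}\ne0$ and define $U_{\rm cm}$ by
(\ref{classical}) and (\ref{amplitude}).
\begin{itemize}
\item[(i)] There are $\epsilon_0,C>0$, depending only on $W$ and $n$, such
that for $0<\epsilon<\epsilon_0$ and $0<\mu\le1$ the frequency (\ref{mu})
satisfies $|\lambda-\frac{n^2}4-\epsilon\Omega|\le C\epsilon^2$, and
(\ref{stationary}) has two inequivalent real solutions in $H^1(\R)$ with
\begin{equation}\label{sharp}
\|U-U_{\rm cm}\|_{L^\infty(\R)}\le C\sqrt\mu\,\epsilon^{3/2}.
\end{equation}
\item[(ii)] For fixed $|\Omega|<|w_{2n}|$, the same conclusion holds at
$\lambda=\frac{n^2}4+\epsilon\Omega$, with constants that also depend on
$\Omega$.
\item[(iii)] For fixed $\mu\in(0,1]$ there is $c>0$ such that, for all small
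$\epsilon$, every bounded solution of (\ref{stationary}) with
$|\lambda-\frac{n^2}4|\le1$ satisfies
$\|U-U_{\rm cm}\|_{L^\infty(\R)}\ge c\,\epsilon^{3/2}$.
\end{itemize}
\end{theorem}

Thus the exponent $\frac56$ of \cite{PS} can be raised to $\frac32$, and no
choice of $W$ allows a larger one. The $H^2$ bound of \cite{BDDT} has the same
order as the $H^1$ bound that follows from (\ref{bound}) when
$\gamma\asymp\epsilon$ and $\mu$ is fixed. By Sobolev embedding it gives a
uniform error $O(\epsilon)$, whereas (\ref{bound}) gives $O(\epsilon^{3/2})$.

Coupled-mode systems for potentials of finite size were derived formally in
\cite{SSS,Dohnal}, and the use of the eigenfunctions at both edges as carrier
waves comes from this literature. Their time-dependent versions were
justified on long finite time intervals in \cite{DH,GWH,SU}. Close to the
edge $\mu=0$, gap solitons are described by a nonlinear Schr\"odinger
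equation, as proved in \cite{DU,IW} under symmetry assumptions. Formal
asymptotics in that limit predicts two solitons per period \cite{HAY,PSK}, in
agreement with the lower bound in Theorem \ref{theorem-main}.

The proofs in \cite{BDDT,PS} use Lyapunov--Schmidt reductions. There,
evenness removes the translational kernel of a linearized Dirac operator, and
the condition $0<\mu<1$ separates this kernel from the continuous spectrum.
We use two classical tools instead: first-order averaging \cite{SVM}, and
Poincar\'e's observation that conservation of area forces separatrices to
intersect (see \cite{MM}). Separatrices of near-identity maps and of rapidly
forced systems are studied in \cite{FS} for hyperbolic points and in
\cite{BF} for parabolic points. These are the situations met here for fixed
$\mu<1$ and for $\mu=1$, respectively. The new ingredient is an exact
reduction of (\ref{stationary}) to coordinates in which one contraction
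argument handles both situations, the transition between them, and the limit
$\mu\to0$.

The rest of the paper has four sections. Section 2 reduces
(\ref{stationary}) to a planar Hamiltonian system with a constant linear
part. Theorem \ref{theorem-main} is proved in Section 3 by matching solutions
on two half-lines. Section 4 contains the proof of Theorem
\ref{theorem-converse}, and Section 5 that of Theorem \ref{theorem-small}.

\section{Hamiltonian reductions for narrow spectral gaps}

We use the columns of $\Phi$ as a moving frame in the phase plane. We first
check that this frame is uniformly nondegenerate (Lemma \ref{lemma-frame}).
We then remove the $x$-dependence from the linear terms by a Floquet
transformation that remains regular at both edges of the gap (Lemma
\ref{lemma-normal}). Assumption \ref{assumption} is in force throughout
Sections 2--4, and $\eta_0$ is decreased finitely many times without further
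comment.

\begin{lemma}\label{lemma-frame}
For all $x\in\R$ we have $|D(x)|\asymp n$ and
$|\Phi(x)|+|\Phi(x)^{-1}|\le C$. Moreover, $N(z)\asymp|z|^4$ for $z\in\R^2$.
\end{lemma}

\begin{proof}
For $4\pi$-periodic $u$, with integrals over one period,
$\int|V|u^2\le2K\|u\|_{L^\infty}^2\le\int(\frac12u'^2+Cu^2)$. The min-max
principle gives $\frac{n^2}8-C\le\lambda_n^\pm\le\frac{3n^2}8+C$, and then
$\langle\phi'^2\rangle+\langle\psi'^2\rangle\le Cn^2$. Put
$\omega=\max(1,\lambda_\phi)^{1/2}$, so that $\omega\asymp n$ and
$|\omega^2-\lambda_\phi|\le C$. Write $[u]=(u,u'/\omega)$. If
$u''+(\lambda_\phi-V)u=r$, the derivative of $|[u]|$ is bounded in absolute
value by $(C+|V|)|[u]|+|r|/\omega$. By Gronwall's inequality,
\begin{equation}\label{gronwall}
\max_{[0,2\pi]}|[u]|\le C\left(|[u](x_1)|+\omega^{-1}\|r\|_{L^\infty}\right)
\qquad\mbox{for every }x_1\in[0,2\pi].
\end{equation}
We apply this to $u=\phi$ with $r=0$, and to $u=\psi$ with
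$r=-\sigma\gamma\psi$. In the second case the last term is absorbed by the
left side, because $\gamma/\omega\le C\eta_0$. The mean squares of $|[\phi]|$
and $|[\psi]|$ lie in $[1,C]$, so $|[\phi]|\asymp|[\psi]|\asymp1$ everywhere.
Thus $|\Phi|\le C$ and $|D|\le Cn$.

Given $x_1$, choose $s\in\R$ so that $u=\psi-s\phi$ has $[u](x_1)$ orthogonal
to $[\phi](x_1)$. Then $|[u](x_1)|\le C|D(x_1)|/\omega$, and (\ref{gronwall})
gives
\[
1=\langle u\psi\rangle\le C(|D(x_1)|+\gamma)/\omega .
\]
Hence $|D(x_1)|\ge n/C$, and $|\Phi^{-1}|\le C$ follows. Finally,
$|z|^4\le N(z)\le C|z|^4$ by the Cauchy--Schwarz inequality and the
boundedness of $\phi,\psi$.
\end{proof}

\begin{lemma}\label{lemma-normal}
Let $0\le\mu\le1$. There are a number $\tilde h=h(1+O(h))$, a $2\pi$-periodic
matrix $G(x)=I+O(h)$, and real $C^1$ functions $f=\phi+O(h)$, $g=\psi+O(h)$
with $(f,g)(x+2\pi)=(-1)^n(f,g)(x)$, such that the substitution
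\begin{equation}\label{substitution}
(U,U'/n)^T=\sqrt\gamma\,\Phi(x)G(x)z,\qquad z=(P,Q)^T,
\end{equation}
transforms (\ref{stationary}) for real $U$ into
\begin{equation}\label{normal}
P'=-\tilde h\,(k^2Q+gu^3),\qquad Q'=-\tilde h\,(\mu P-fu^3),\qquad u=fP+gQ .
\end{equation}
Here $U$ is a constant multiple of $u$. If $V$ is even, one of $f,g$ is even
and the other is odd.
\end{lemma}

\begin{proof}
Put $(U,U'/n)^T=\sqrt\gamma\,\Phi\,(p,q)^T$ and $u_1=p\phi+q\psi$. Equation
(\ref{stationary}) becomes
\[
p'\phi+q'\psi=0,\qquad
p'\phi'+q'\psi'=-\sigma\gamma\,(\mu p\phi-k^2q\psi-u_1^3).
\]
With $d=D/\langle D\rangle$, this is the same as
\[
(p',q')=hd^{-1}(\mu p\phi-k^2q\psi-u_1^3)\,(\psi,-\phi).
\]
The equations for $\phi$ and $\psi$ give $d'=-h\phi\psi$, so $d=1+O(h)$. Set
$z_1=(d^\mu p,d^{1-\mu}q)^T$, $f_1=d^{-\mu}\phi$ and $g_1=d^{\mu-1}\psi$. Then
$u_1=(f_1,g_1)z_1$, the diagonal linear terms cancel, and
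\begin{equation}\label{first}
z_1'=hA(x)z_1+hu_1^3\begin{pmatrix}-g_1\\f_1\end{pmatrix},\qquad
A=\begin{pmatrix}0&-k^2g_1^2\\-\mu f_1^2&0\end{pmatrix}.
\end{equation}

Let $Y'=hAY$ with $Y(0)=I$. In the Picard series for $Y$, the terms of
positive even order are diagonal and contain the factor $\mu k^2$. The terms
of odd order are off-diagonal, with the factor $k^2$ in the upper entry and
$\mu$ in the lower one. Since $\langle f_1^2\rangle$ and
$\langle g_1^2\rangle$ are $1+O(h)$, we obtain
\[
Y(2\pi)=\tau I+S,\qquad
S=\begin{pmatrix}\mu k^2\alpha&-k^2\beta_1\\-\mu\beta_2&-\mu k^2\alpha\end{pmatrix},
\]
where $\tau=1+O(h^2)$, $\alpha=O(h^2)$ and $\beta_{1,2}=2\pi h(1+O(h))$. We take
$\alpha=0$ if $\mu k=0$. Define
\[
\beta=\sqrt{\beta_1\beta_2+\mu k^2\alpha^2},\qquad
T_0=\frac1{\sqrt{\beta\beta_2}}\begin{pmatrix}\beta&-k^2\alpha\\0&\beta_2\end{pmatrix},
\qquad B=\begin{pmatrix}0&-k^2\\-\mu&0\end{pmatrix}.
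\]
Then $T_0=I+O(h)$, $\det T_0=1$, and multiplication shows that
$ST_0=\beta T_0B$. Also $\tau^2=1+\mu k^2\beta^2$, because $\det Y=1$. Define
$\tilde h$ by $\sinh(2\pi\tilde hk\sqrt\mu)=\beta k\sqrt\mu$, or by
$2\pi\tilde h=\beta$ if $\mu k=0$. Then $\tilde h=h(1+O(h))$. Since
$B^2=\mu k^2I$,
\[
T_0^{-1}Y(2\pi)T_0=\tau I+\beta B=e^{2\pi\tilde hB}.
\]
Therefore $T(x)=Y(x)T_0e^{-\tilde hxB}$ is $2\pi$-periodic, with $T=I+O(h)$
and $\det T=1$. Put $z_1=(\tilde h/h)^{1/2}Tz$ and $(f,g)=(f_1,g_1)T$. The
condition $\det T=1$ gives $T^{-1}(-g_1,f_1)^T=(-g,f)^T$. Hence (\ref{first})
becomes $z'=\tilde hBz+\tilde hu^3(-g,f)^T$, which is (\ref{normal}), and
$U=(\gamma\tilde h/h)^{1/2}u$.

Let $V$ be even. The eigenvalues $\lambda_\phi,\lambda_\psi$ are simple, so
each of $\phi,\psi$ is even or odd. Their parities are opposite because
$D(0)\ne0$. Thus $d$ and $A$ are even, and $Y(-x)=\mathcal RY(x)\mathcal R$
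with $\mathcal R={\rm diag}(1,-1)$. Comparing this at $x=2\pi$ with
$Y(-2\pi)=Y(2\pi)^{-1}=\tau I-S$, we find $\alpha=0$. So $T_0$ is diagonal and
$T(-x)=\mathcal RT(x)\mathcal R$. It follows that $f,g$ have the parities of
$\phi,\psi$.
\end{proof}

\section{Hamiltonian reductions for gap solitons}

Let $0<\mu\le1$ and put $\delta=\tilde h\sqrt\mu$. In the sector
$k|Q|<\sqrt\mu\,P$ we introduce coordinates $(t,J)\in\R\times(0,\infty)$ by
\begin{equation}\label{polar}
z=\sqrt{2\mu J}\;\be(t),
\end{equation}
and we write $F(x,t)=(f(x),g(x))\,\be(t)$. The identities
\[
B\be=-\sqrt\mu\,\dot\be,\qquad \det(\be,\dot\be)=\sqrt\mu,\qquad
\sqrt\mu\,(-g,f)^T=F\dot\be-F_t\be
\]
turn (\ref{normal}) into the $2\pi$-periodic Hamiltonian system
\begin{equation}\label{hamiltonian}
t'=\partial_JH,\qquad J'=-\partial_tH,\qquad H=\delta\,(J^2F^4-J).
\end{equation}
The same computation applies to (\ref{cme}), with $F^4$ replaced by
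$N(\be(t))$ and $\delta$ by $1$. The resulting system has the solution $t=y$,
$J=1/N(\be(y))$, which is (\ref{soliton}). This suggests the notation
\[
\cN(t)=\langle F^4(\cdot,t)\rangle,\qquad m=\frac{F^4}{\cN},\qquad
\ell=\frac{\dot\cN}{\cN},\qquad w=J\cN(t).
\]
We have $\langle m\rangle=1$ and
$\cN(t)=(1+O(h))N(\be(t))\asymp\rho(t)^4$. System (\ref{hamiltonian}) reads
\begin{equation}\label{tw}
(t,w)'=\delta X(x,t,w),\qquad
X=\left(2wm-1,\;\;w^2(\ell m-m_t)-\ell w\right).
\end{equation}

We average (\ref{tw}) once, keeping track of the behavior of the remainder
for large $|t|$ (Lemma \ref{lemma-averaging}). We then construct solutions
with $w\approx1$ on half-lines (Lemma \ref{lemma-half}) and compare them with
$Z$ (Lemma \ref{lemma-error}). Finally, we show that a left and a right
solution can be joined at two or more points of each period (Lemma
\ref{lemma-matching}).

All estimates use the weight $b(t)=k+(1+|t|)^{-1}$. Uniformly in $\mu$,
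\begin{equation}\label{weights}
\sqrt{1+t^2}\le\rho(t)\le\cosh t,\qquad
|\dot\rho|\le|\dot\be|\le\cosh kt\asymp b\rho .
\end{equation}
The last relation follows from $\cosh kt\le1+k|\Sigma|\le Cb\rho$ and
$b\rho\le b(1+|\Sigma|)\le3\cosh kt$, where we used
$|\Sigma|\le|t|\cosh kt$.

\begin{lemma}\label{lemma-averaging}
We have $\ell(t)\to\pm4k$ as $t\to\pm\infty$, and
\begin{equation}\label{symbols}
|m|\le C,\qquad|\ell|\le Cb,\qquad
|\partial_t^jm|+|\partial_t^j\ell|\le C_j\rho^{-2}\quad(j\ge1).
\end{equation}
Let $M(x,t)=\int_0^x(m(x',t)-1)\,dx'$ and
$\Xi(x,t,w)=(2wM,\;w^2(\ell M-M_t))$. The substitution
\begin{equation}\label{near-identity}
(t,w)=\zeta+\delta\,\Xi(x,\zeta),\qquad\zeta=(s,1+v),\qquad
s\in\R,\quad|v|\le\tfrac12,
\end{equation}
is $2\pi$-periodic in $x$ and injective for each $x$. With
$y=\delta(x-x_0)$ as the independent variable, it transforms (\ref{tw}) into
\begin{equation}\label{averaged}
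\dot s=1+2v+\delta R_1(x,s,v),\qquad
\dot v=\ell(s)\,v(1+v)+\delta R_2(x,s,v),
\end{equation}
where
\begin{equation}\label{remainder}
|R_1|+|\partial_vR_1|\le C,\qquad|R_2|+|\partial_vR_2|\le Cb(s),\qquad
|\partial_sR_1|+|\partial_sR_2|\le C\rho(s)^{-2}.
\end{equation}
Moreover, $|\partial_xR_1|\le C'$ and $|\partial_xR_2|\le C'b(s)$. Here and
below, $C'$ denotes constants that may depend on $V$, $n$ and $\mu$.
\end{lemma}

\begin{proof}
Write $\be=\rho\,(\cos\vartheta,\sin\vartheta)^T$. Direct differentiation gives
\[
\dot\vartheta=\sqrt\mu\,\rho^{-2},\qquad
\frac{d}{dt}\,\frac{\dot\rho}{\rho}=(2k^2-1)\rho^{-2}+2\mu\rho^{-4}.
\]
Since $|\dot\rho/\rho|\le Cb\le C$, all derivatives of positive order of
$\vartheta$ and of $\dot\rho/\rho$ are $O(\rho^{-2})$. The functions $m$ and
$\log(\cN/\rho^4)$ depend on $t$ only through $\vartheta$, and have bounded
derivatives of every order in $\vartheta$. This proves (\ref{symbols}). The
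limits of $\ell$ follow from $\dot\rho/\rho\to\pm k$.

The mean of $X$ is $\langle X\rangle=(2w-1,\;\ell w(w-1))$, and
$\partial_x\Xi=X-\langle X\rangle$. Let $\nabla$ denote the Jacobian matrix in
$(t,w)$. Since $\Xi$ and $\nabla\Xi$ are bounded on the strip, the map
(\ref{near-identity}) is a diffeomorphism onto its image for small $\delta$,
and $w>0$ there. Substitution gives (\ref{averaged}) with
\[
R=(I+\delta\nabla\Xi)^{-1}\left[\int_0^1\nabla X(x,\zeta+\tau\delta\Xi)\,\Xi\,d\tau
-\nabla\Xi\,\langle X\rangle\right].
\]
By (\ref{symbols}), the fields $X$, $\langle X\rangle$, $\Xi$ and their
derivatives in $(t,w)$ have three properties. They are bounded; their second
components are $O(b)$; and every derivative that involves $t$ is
$O(\rho^{-2})$. A shift of $t$ by $O(\delta)$ changes $b$ and $\rho$ by bounded
factors. The lower left entry of $(I+\delta\nabla\Xi)^{-1}$ contains the factor
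$\partial_t\Xi_2=O(\rho^{-2})$, and $\rho^{-2}\le Cb$. Now (\ref{remainder})
follows from the product and chain rules. As $f,g\in C^1$, the three
properties persist after one differentiation in $x$, with constants $C'$.
This gives the bounds on $\partial_xR$.
\end{proof}

\begin{lemma}\label{lemma-half}
There is $r>0$, depending only on $K$, such that for every $x_0\in\R$ system
(\ref{averaged}) has exactly one solution on $y\ge0$ with $s(0)=0$ and
$\sup|v|\le r$. This solution satisfies
\begin{equation}\label{half-bound}
|v(y)|\le C\delta,\qquad|s(y)-y|\le C\delta|y| .
\end{equation}
For fixed $y$, the values $v(y)$ and $s(y)$ are $2\pi$-periodic Lipschitz
functions of $x_0$, with Lipschitz constants $C'$ and $C'|y|$. The same
statements hold on $y\le0$.
\end{lemma}

\begin{proof}
We treat $y\ge0$; the other case is identical because $b$ and $\rho$ are even.
Let $\|\cdot\|$ be the supremum norm. Given a continuous $v$ with
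$\|v\|\le r$, let $s$ solve the first equation in (\ref{averaged}) with
$s(0)=0$. For small $r$ and $\delta$ we have
$|\dot s-1|\le C(r+\delta)\le\frac12$. In particular
$s\in[\frac y2,\frac{3y}2]$. On this interval, $b\asymp b(y)$ and
$\rho^{-2}\le C(1+y)^{-2}$. Denote by $\Delta$ the difference of the quantities
associated with two functions $v$. Then
$|\Delta\dot s|\le C\|\Delta v\|+C\delta(1+y)^{-2}|\Delta s|$, so Gronwall's
inequality gives $|\Delta s(y)|\le Cy\|\Delta v\|$.

Write the second equation as $\dot v=\ell(y)v+\mathcal F[v]$, where
\[
\mathcal F[v]=(\ell(s)-\ell(y))\,v+\ell(s)v^2+\delta R_2(x_0+y/\delta,s,v).
\]
Using (\ref{symbols}), (\ref{remainder}) and $y(1+y)^{-2}\le b(y)$, we find
\begin{equation}\label{forcing}
|\mathcal F[v]|\le Cb(y)\left((r+\delta)\|v\|+\delta\right),\qquad
|\Delta\mathcal F|\le C(r+\delta)\,b(y)\|\Delta v\| .
\end{equation}
By (\ref{weights}), $b\le C\dot\Sigma/(1+\Sigma)$. Since
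$\cN\asymp(1+\Sigma)^4$, we obtain the key bound
\begin{equation}\label{kernel}
\cN(y)\int_y^\infty\frac{b}{\cN}\,dy'\le
C(1+\Sigma(y))^4\int_y^\infty\frac{\dot\Sigma\,dy'}{(1+\Sigma)^5}\le C,
\end{equation}
uniformly in $\mu\in(0,1]$. Because $\ell=\dot\cN/\cN$ and $\cN\to\infty$, a
function $v$ in the ball $\|v\|\le r$ solves the second equation if and only if
\[
v(y)=-\cN(y)\int_y^\infty\frac{\mathcal F[v](y')}{\cN(y')}\,dy'.
\]
Fix $r$ small, and then take $\delta$ small. By (\ref{forcing}) and
(\ref{kernel}), the right side has Lipschitz constant at most $\frac12$ on the
ball and norm at most $\frac12\|v\|+C\delta\le r$. It has a unique fixed point,
and $\|v\|\le C\delta$. The first equation then gives the bound on $s-y$.

Periodicity in $x_0$ follows from uniqueness. If $x_0$ is changed by
$\Delta x_0$ with $v$ fixed, the bounds on $\partial_xR$ show that $s$ changes
by at most $C'y|\Delta x_0|$, and $\mathcal F$ by at most
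$C'b(y)|\Delta x_0|$. By (\ref{kernel}) and the contraction property, the
fixed point changes by at most $C'|\Delta x_0|$. The Lipschitz bound for $s$
follows.
\end{proof}

We denote by $z^\pm(x;x_0)$ the corresponding solutions of (\ref{normal}) on
$\pm(x-x_0)\ge0$, and by $v^\pm(x_0)$ their values of $v$ at $y=0$.

\begin{lemma}\label{lemma-error}
For $y=\delta(x-x_0)$ with $\pm y\ge0$, we have
$|z^\pm(x;x_0)-Z(y)|\le Ch\sqrt\mu/\rho(y)$.
\end{lemma}

\begin{proof}
Let $y\ge0$. By (\ref{near-identity}) and (\ref{half-bound}),
$|w-1|\le C\delta$ and $|t-y|\le C\delta(1+y)$. We claim that also
\begin{equation}\label{phase}
k|t-y|\le C\delta .
\end{equation}
This is clear if $ky\le1$. Let $k>0$ and $y\ge1/k$, so that $t\ge y/2$. For
$kt\ge\frac12$ we have $\rho(t)^{-2}\le Ck^2e^{-2kt}$. Integrating the bound on
$\dot\ell$ from $t$ to infinity gives $|\ell(t)-4k|\le Cke^{-2kt}$. Hence the
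function $\Gamma(x,t)=(\ell-4k)M-M_t$ satisfies
\[
|\ell-4k|+|\Gamma|+|\Gamma_t|\le Cke^{-ky}
\]
along the solution. From (\ref{tw}),
\[
\frac d{dy}\left[\log w+2k(y-t)\right]=(\ell-4k)(wm-1)-wm_t
=(\ell-4k)(w-1)+w\Gamma_x .
\]
Since $dx/dy=1/\delta$, and $dt/dy$ and $dw/dy$ are bounded, it follows that
\[
\frac d{dy}\left[\log w+2k(y-t)-\delta w\Gamma\right]
=(\ell-4k)(w-1)-\delta\left(\Gamma\frac{dw}{dy}+w\Gamma_t\frac{dt}{dy}\right)
=O(\delta ke^{-ky}).
\]
The bracket on the left is $O(\delta)$ at $y=1/k$, and so it is $O(\delta)$ for
all larger $y$. This proves (\ref{phase}).

We now have $b(y)|t-y|\le C\delta$. On the segment between $y$ and $t$, we have
$b\asymp b(y)$, and hence $\rho\asymp\rho(y)$ by (\ref{weights}). Formula
(\ref{soliton}) and (\ref{weights}) give
\begin{equation}\label{Zdot}
|\dot Z|\le C\sqrt\mu\;b/\rho .
\end{equation}
Thus $|Z(t)-Z(y)|\le C\delta\sqrt\mu/\rho(y)$. Finally,
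$z^+=\sqrt{2\mu w/\cN(t)}\,\be(t)=(1+O(h))Z(t)$. For $y\le0$, the same argument
applies with $\ell+4k$ and $-2k(y-t)$ in place of $\ell-4k$ and $2k(y-t)$.
\end{proof}

\begin{lemma}\label{lemma-matching}
The function $v^+-v^-$ has at least two zeros in $[0,2\pi)$. If $V$ is even,
it vanishes at $0$ and $\pi$.
\end{lemma}

\begin{proof}
Consider the space of points $(x,t,J)$, with $x$ taken modulo $2\pi$, and the
Poincar\'e--Cartan form $\Theta=J\,dt-H\,dx$. The kernel of $d\Theta$ is spanned
by the $C^1$ vector field $(1,\partial_JH,-\partial_tH)$. Hence the flow of
this field preserves the integral of $\Theta$ over closed Lipschitz curves.

For fixed $y$ with $\pm y\ge0$, let $\mathcal C_y^\pm$ be the curve traced by
the point $(x_0+y/\delta,t,J)$ of the solution $z^\pm(\cdot\,;x_0)$ as $x_0$
runs over a period. By Lemma \ref{lemma-half} it is closed and Lipschitz, and
it is the image of $\mathcal C_0^\pm$ under the flow. For large $|y|$, on this
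curve,
\[
J=w/\cN(t)\le C|y|^{-4},\qquad|H|=\delta J|wm-1|\le C|y|^{-4},
\]
while $t$ has Lipschitz constant at most $C'|y|$ in $x_0$. The integral of
$\Theta$ over $\mathcal C^\pm_y$ therefore tends to zero as $|y|\to\infty$. We
conclude that
$\oint_{\mathcal C_0^+}\Theta=\oint_{\mathcal C_0^-}\Theta=0$.

Both curves $\mathcal C_0^\pm$ lie in the annulus $\{s=0,\ |v|\le r\}$. In the
coordinates $(x,v)$ on this annulus they are the graphs of $v^\pm$. Since
$\dot s\ge\frac12$, the annulus is transversal to the kernel of $d\Theta$. Thus
$d\Theta$ restricts to $\varkappa(x,v)\,dx\wedge dv$, where $\varkappa$ is
continuous and nowhere zero. By Stokes' theorem,
\[
\int_0^{2\pi}\int_{v^-(x)}^{v^+(x)}\varkappa(x,v)\,dv\,dx=0 .
\]
So the continuous periodic function $v^+-v^-$ either vanishes identically or
takes both signs. In either case it has at least two zeros per period.

If $V$ is even, then $F^4(-x,-t)=F^4(x,t)$ by Lemma \ref{lemma-normal}. Hence
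$\ell$ is odd, $m(-x,-t)=m(x,t)$ and $M(-x,-t)=-M(x,t)$. System (\ref{tw}) is
then invariant under $(x,t,w)\mapsto(-x,-t,w)$, which corresponds under
(\ref{near-identity}) to $(x,s,v)\mapsto(-x,-s,v)$. Uniqueness in Lemma
\ref{lemma-half} gives $v^-(-x_0)=v^+(x_0)$. By periodicity, $v^+=v^-$ at $0$
and $\pi$.
\end{proof}

\begin{remark}
{\rm For a general potential, the positions of the zeros are expected to
depend on terms beyond all orders in $h$; compare \cite[Remark 2]{PS} and
\cite{HAY}. The proof above does not need these terms. Accordingly, we
neither locate the zeros nor claim that there are exactly two.}
\end{remark}

\begin{proof1}{\em of Theorem \ref{theorem-main}}.
Let $x_0$ be a zero of $v^+-v^-$. The solutions $z^\pm(\cdot\,;x_0)$ agree at
$x_0$ and form a solution $z$ of (\ref{normal}) on $\R$. Formula
(\ref{substitution}) gives a real solution $U$ of (\ref{stationary}). The
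bound (\ref{bound}) follows from Lemma \ref{lemma-error}, together with
$G=I+O(h)$ and $|\Phi|\le C$. Since $\rho(y)\ge\sqrt{1+y^2}$, we have
$U\in H^1(\R)$.

Suppose that two zeros $x_1,x_2\in[0,2\pi)$ give equivalent solutions. Then
$z_2(x)=\pm z_1(x+2\pi j)$ for some $j$. The sign is positive, because $P>0$ on
both solutions. By injectivity of (\ref{polar}) and (\ref{near-identity}), the
coordinates $s$ of the two solutions, as functions of $x$, satisfy
$s_2(x)=s_1(x+2\pi j)$. Each $s_i$ is strictly increasing and vanishes at
$x_i$, so $x_1=x_2$. Lemma \ref{lemma-matching} thus provides two inequivalent
solutions.

If $V$ is even and $x_0\in\{0,\pi\}$, the reflection used in Lemma
\ref{lemma-matching} shows that $t$ is odd and $J$ is even about $x_0$. Since
$U$ is a constant multiple of $\sqrt J\,F(x,t)$ and
$F(2x_0-x,-t)=\pm F(x,t)$, the solution is even or odd about $x_0$.
\end{proof1}

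\section{Hamiltonian reductions for general decaying solutions}

To prove Theorem \ref{theorem-converse}, we show that the solutions $z^\pm$
exhaust, up to sign, the nonzero solutions of (\ref{normal}) that tend to zero
at one end of the line (Lemma \ref{lemma-unique}). The argument uses a
monotone quadratic form and does not require the origin to be hyperbolic. We
then distinguish whether or not the two ends of a decaying solution overlap.

\begin{lemma}\label{lemma-unique}
Let $0<\mu\le1$ and let $z\not\equiv0$ solve (\ref{normal}) on $\R$, with
$z(x)\to0$ as $x\to+\infty$. Then there is $x_+\in\R$ such that $z$ or $-z$
equals $z^+(\cdot\,;x_+)$ on $[x_+,\infty)$. The analogous statement holds at
$-\infty$.
\end{lemma}

\begin{proof}
Let $z_1,z_2$ be two solutions of (\ref{normal}), with corresponding functions
$u_1,u_2$. Put $(p,q)^T=z_1-z_2$ and $\chi=u_1^2+u_1u_2+u_2^2\ge0$. Then
$u_1^3-u_2^3=\chi\,(fp+gq)$, and therefore
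\[
(pq)'=-\tilde h\left[(\mu-\chi f^2)p^2+(k^2+\chi g^2)q^2\right].
\]
Choose $c>0$ so that $\chi f^2\le\mu/2$ whenever $|z_1|,|z_2|\le c\sqrt\mu$.
Call a solution {\em small on $[x_1,\infty)$} if it is bounded by $c\sqrt\mu$
there and tends to zero. If both solutions are small on $[x_1,\infty)$ and
$q(x_1)=0$, integration gives $p\equiv0$ on this interval. Hence
$z_1(x_1)=z_2(x_1)$. A small solution is thus determined by the value
$Q(x_1)$.

Fix $y_1$ so large that, for every $x_0$, the solution $z^+(\cdot\,;x_0)$ is
small and has $t>0$, hence $Q>0$, on $y\ge y_1$. By continuity and periodicity
in $x_0$, its component $Q$ at $y=y_1$ is at least some $q_*>0$ independent of
$x_0$. For any $x_1$, the $Q$-component of $z^+(x_1;x_0)$ is continuous in
$x_0\le x_1-y_1/\delta$ and tends to zero as $x_0\to-\infty$. It therefore
takes every value in $(0,q_*]$.

Now take $x_1$ so large that the given solution $z$ is small on
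$[x_1,\infty)$ and $|Q(x_1)|\le q_*$. Comparison with the zero solution shows
that $Q(x_1)\neq0$. Hence $z$ or $-z$ coincides with one of the solutions
$z^+(\cdot\,;x_0)$. At $-\infty$ the proof is the same, with $Q<0$ on $z^-$.
\end{proof}

\begin{proof1}{\em of Theorem \ref{theorem-converse}}.
Let $U$ be decaying. By (\ref{stationary}), $\int_x^{x+1}|U''|\to0$ as
$|x|\to\infty$, and so $U'\to0$. The functions ${\rm Re}\,U$ and
${\rm Im}\,U$ solve the same real linear equation. Their Wronskian is
constant, hence zero. Thus $U$ is a constant multiple of a real function. From
now on $U$ is real, and $z$ is the corresponding solution of (\ref{normal}).
It tends to zero at both ends by Lemma \ref{lemma-frame}. Part (i) follows
from Lemmas \ref{lemma-unique} and \ref{lemma-error}.

To prove (ii), note that $N(Z)\asymp\mu^2\rho^{-4}$. By (\ref{weights}),
$\int_\R N(Z)\,dy\asymp\mu^2$, and we can fix $y_0>0$, depending only on $K$,
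such that
\[
\int_{|y|>y_0}N(Z)\,dy\le\frac14\int_\R N(Z)\,dy .
\]
System (\ref{averaged}) gives $|\dot v|\le C(|v|+\delta)$. By Gronwall's
inequality, for small $\eta_0$ the solution $z^+$ extends to $y\ge-y_0$ within
the coordinates $(s,v)$, and it satisfies (\ref{half-bound}) and the bound of
Lemma \ref{lemma-error} there with larger constants. Likewise $z^-$ extends to
$y\le y_0$. So $z$ agrees up to sign with these extensions on
\[
I_+=[x_+-y_0/\delta,\infty)\qquad\mbox{and}\qquad I_-=(-\infty,x_-+y_0/\delta].
\]
On $I_+$, with $y=\delta(x-x_+)$,
\[
U^4=\gamma^2\left[\left((\phi,\psi)Z(y)\right)^4+O(h\mu^2\rho(y)^{-4})\right].
\]
The difference $((\phi,\psi)Z)^4-N(Z)$ is a quartic form in $Z$ whose
coefficients are bounded, $2\pi$-periodic and of zero mean. By one integration
by parts and (\ref{Zdot}), its integral in $x$ over any interval is
$O(\mu^2)$. Hence
\begin{equation}\label{quartic}
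\int_{I_+}U^4dx=\frac{\gamma^2}\delta\int_{-y_0}^\infty N(Z)\,dy+O(h)\mathcal I,
\qquad
\int_{I_-}U^4dx=\frac{\gamma^2}\delta\int^{y_0}_{-\infty}N(Z)\,dy+O(h)\mathcal I .
\end{equation}
If $I_+$ and $I_-$ are disjoint, then
$\int_\R U^4dx\ge(\frac74-Ch)\mathcal I\ge\frac32\mathcal I$. If they intersect,
the two signs agree, because $P>0$ on both extensions. The coordinate $s$ of
$z$ or $-z$ is then defined and strictly increasing on all of $\R$. It
vanishes at both $x_+$ and $x_-$, so $x_+=x_-$. In this case (\ref{bound})
holds on $\R$, and the computation leading to (\ref{quartic}) gives
$\int_\R U^4dx=(1+O(h))\mathcal I$.

Finally, let $\mu=0$ and suppose that $U\in H^1(\R)$ is a nonzero real
solution. Then $z\in L^2(\R)$, $z\to0$ at infinity, and $z$ never vanishes. Put
$\mathcal E_0(z)=\frac12Q^2+\frac14\langle u^4\rangle$, where means are taken
with $z$ frozen. Along (\ref{normal}),
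\[
\mathcal E_0'=\tilde h\left[Q\left(fu^3-\langle fu^3\rangle\right)
+\langle gu^3\rangle fu^3-\langle fu^3\rangle gu^3\right].
\]
For frozen $z$ the right side has zero mean in $x$. Its primitive in $x$ is
therefore of the form $\mathcal E_1=Qc_3(x,z)+c_6(x,z)$, where $c_j$ is a
homogeneous polynomial of degree $j$ in $z$ with bounded periodic
coefficients. For small $|z|$, the function
$\mathcal E=\mathcal E_0-\mathcal E_1$ satisfies $\mathcal E\asymp Q^2+|z|^4$ and
\[
|\mathcal E'|=|\nabla_z\mathcal E_1\cdot z'|
\le C(|Q||z|^2+|z|^5)(|Q|+|z|^3)+C|z|^6\le C|z|^2\mathcal E .
\]
Since $z\in L^2$, the function $\log\mathcal E$ stays bounded as $x\to+\infty$.
This contradicts $z\to0$.
\end{proof1}

\section{Hamiltonian reductions in small potentials}

In this section $V=-\epsilon W$ is as in Theorem \ref{theorem-small}, and
constants may depend on $W$ and $n$. The upper bound (\ref{sharp}) follows from
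Theorem \ref{theorem-main} once the edge eigenfunctions are expanded in
$\epsilon$ (Lemma \ref{lemma-edges}). The lower bound comes from the third
harmonic $e^{3inx/2}$, which is generated by the equation but is absent from
$U_{\rm cm}$.

\begin{lemma}\label{lemma-edges}
As $\epsilon\to0$, we have
$\lambda_\phi=\frac{n^2}4-\sigma\epsilon|w_{2n}|+O(\epsilon^2)$ and
$\lambda_\psi=\frac{n^2}4+\sigma\epsilon|w_{2n}|+O(\epsilon^2)$. With a suitable
sign of $\phi$,
\[
\phi=\sqrt2\cos\left(\tfrac{nx}2+\theta\right)+O(\epsilon),\qquad
\psi=\sigma\sqrt2\sin\left(\tfrac{nx}2+\theta\right)+O(\epsilon)
\qquad\mbox{in }H^1(0,2\pi).
\]
\end{lemma}

\begin{proof}
The inequality $\int|V|u^2\le C\epsilon\int(u'^2+u^2)$ and the min-max principle
give $\lambda_n^\pm=\frac{n^2}4+O(\epsilon)$. They also show that the
normalized eigenfunctions are bounded in $H^1$, hence in $L^\infty$. Let
$u=\sum_ju_je^{ijx/2}$, with $j\equiv n$ modulo $2$, be such a real
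eigenfunction, with eigenvalue $\Lambda$. Then
\[
\left(\tfrac{j^2}4-\Lambda\right)u_j=\epsilon\langle Wue^{-ijx/2}\rangle=O(\epsilon).
\]
So $u_j=O(\epsilon/(1+j^2))$ for $j\neq\pm n$. Therefore
$u=u_ne^{inx/2}+\bar u_ne^{-inx/2}+O(\epsilon)$ in $H^1$, and
$|u_n|^2=\frac12+O(\epsilon^2)$. The equation with $j=n$ now gives
\[
\Lambda=\tfrac{n^2}4-\epsilon w_{2n}\bar u_n/u_n+O(\epsilon^2).
\]
As $\Lambda$ is real, $\arg u_n$ equals $\theta$ or $\theta+\frac\pi2$ modulo
$\pi$, up to $O(\epsilon)$. Both cases occur, since the two eigenfunctions are
orthogonal. The sign of $\psi$ is fixed by $D>0$.
\end{proof}

\begin{proof1}{\em of Theorem \ref{theorem-small}}.
By Lemma \ref{lemma-edges}, Assumption \ref{assumption} holds for small
$\epsilon$, the frequency $\lambda$ has the stated expansion, and
\[
\gamma=2\epsilon|w_{2n}|(1+O(\epsilon)),\qquad\langle D\rangle=n+O(\epsilon),
\qquad N(z)=\left(\tfrac32+O(\epsilon)\right)|z|^4 .
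\]
Thus $\delta=\delta_0(1+O(\epsilon))$ with
$\delta_0=2\epsilon|w_{2n}|\sqrt\mu/n$, and
$|\delta(x-x_0)-\delta_0x|\le C\epsilon(1+\delta_0|x|)$. By (\ref{weights}) and
(\ref{Zdot}), $(1+|y|)|\dot Z(y)|\le C\sqrt\mu$. Hence, uniformly in $x$ and
$\mu$,
\[
Z(\delta(x-x_0))=\sqrt{\frac{4\mu}3}\,\frac{\be(\delta_0x)}{|\be(\delta_0x)|^2}
+O(\epsilon\sqrt\mu).
\]
Inserting this and the expansions of $\phi,\psi,\gamma$ into (\ref{bound})
gives (\ref{sharp}). This proves (i).

In (ii), the frequency $\lambda=\frac{n^2}4+\epsilon\Omega$ corresponds in
(\ref{mu}) to the parameter $\mu+O(\epsilon)$, where $\mu\in(0,1)$ is fixed. The
derivative of (\ref{amplitude}) with respect to $\mu$ is bounded uniformly in
$\xi\in\R$ for $\mu$ in compact subsets of $(0,1)$. So (ii) follows from (i).

To prove (iii), we first show that the function
\[
a_3=\sigma a^3-w_{2n}a-w_{4n}\bar a
\]
is not identically zero. Up to nonzero constants, $a$ and $\bar a$ are the
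restrictions to real $y$ of $1/A_+$ and $1/A_-$, where
$A_\pm=\cosh ky\pm i\sigma\sqrt\mu\,\Sigma(y)$ are entire. The function
$A_+(i\sigma\tau)=\cos k\tau-\sqrt\mu\,k^{-1}\sin k\tau$, read as $1-\tau$ if
$k=0$, has a real zero $\tau$. The function $A_-$ does not vanish at the same
point, because $\cosh^2ky-k^2\Sigma^2=1$. So the meromorphic continuation of
$a_3$ has a pole, and $a_3\not\equiv0$.

Choose $\chi\in C_c^\infty(\R)$ with $\int a_3\chi\,d\xi\neq0$, and put
$\chi_\epsilon(x)=\epsilon\chi(\epsilon x)e^{-3inx/2}$. Let $U$ be a bounded
solution. We may assume that $\|U-U_{\rm cm}\|_{L^\infty}\le\epsilon^{3/2}$,
since otherwise there is nothing to prove. Testing (\ref{stationary}) with
$\chi_\epsilon$ gives
\[
\int_\R U(\chi_\epsilon''+\lambda\chi_\epsilon)\,dx
=\int_\R(\sigma U_{\rm cm}^3-\epsilon WU_{\rm cm})\chi_\epsilon\,dx+O(\epsilon^{5/2})
=\epsilon^{3/2}\left(\int_\R a_3\chi\,d\xi+o(1)\right).
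\]
In the last step we used that
$\int\epsilon\varphi(\epsilon x)p(x)\,dx\to\langle p\rangle\int\varphi$ for
continuous compactly supported $\varphi$ and locally integrable
$2\pi$-periodic $p$. On the other hand, the integrand of
$\int U_{\rm cm}(\chi_\epsilon''+\lambda\chi_\epsilon)\,dx$ consists of smooth
compactly supported functions of $\epsilon x$ multiplied by $e^{-inx}$ or
$e^{-2inx}$. Repeated integration by parts shows that this integral is
$O(\epsilon^2)$. Since $\|\chi_\epsilon''+\lambda\chi_\epsilon\|_{L^1}\le C$,
subtracting the two integrals yields
$\|U-U_{\rm cm}\|_{L^\infty}\ge c\,\epsilon^{3/2}$.
\end{proof1}

\begin{thebibliography}{99}

\bibitem{BF} I. Baldom\'a and E. Fontich, {\em Exponentially small splitting
of invariant manifolds of parabolic points}, Mem. Amer. Math. Soc. {\bf 167}
(2004).

\bibitem{BD} T. Bartsch and Y. Ding, On a nonlinear Schr\"odinger equation
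with periodic potential, Math. Ann. {\bf 313} (1999), 15--37.

\bibitem{BDDT} W. Borrelli, E. Danesi, S. Dovetta and L. Tentarelli, Dirac
solitons in one-dimensional nonlinear Schr\"odinger equations,
arXiv:2512.24089.

\bibitem{BES} B.M. Brown, M.S.P. Eastham and K.M. Schmidt, {\em Periodic
Differential Operators}, Birkh\"auser, 2013.

\bibitem{Dohnal} T. Dohnal, Traveling solitary waves in the periodic nonlinear
Schr\"odinger equation with finite band potentials, arXiv:1305.3504.

\bibitem{DH} T. Dohnal and L. Helfmeier, Justification of the coupled mode
asymptotics for localized wavepackets in the periodic nonlinear Schr\"odinger
equation, J. Math. Anal. Appl. {\bf 450} (2017), 691--726.

\bibitem{DU} T. Dohnal and H. Uecker, Coupled mode equations and gap solitons
for the 2D Gross--Pitaevskii equation with a non-separable periodic potential,
Physica D {\bf 238} (2009), 860--879; arXiv:0810.4499.

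\bibitem{FS} E. Fontich and C. Sim\'o, The splitting of separatrices for
analytic diffeomorphisms, Ergodic Theory Dynam. Systems {\bf 10} (1990),
295--318.

\bibitem{GWH} R.H. Goodman, M.I. Weinstein and P.J. Holmes, Nonlinear
propagation of light in one-dimensional periodic structures, J. Nonlinear Sci.
{\bf 11} (2001), 123--168.

\bibitem{HAY} G. Hwang, T.R. Akylas and J. Yang, Gap solitons and their linear
stability in one-dimensional periodic media, Physica D {\bf 240} (2011),
1055--1068.

\bibitem{IW} B. Ilan and M.I. Weinstein, Band-edge solitons, nonlinear
Schr\"odinger/Gross--Pitaevskii equations, and effective media, Multiscale
Model. Simul. {\bf 8} (2010), 1055--1101.

\bibitem{MM} R. McGehee and K. Meyer, Homoclinic points of area preserving
diffeomorphisms, Amer. J. Math. {\bf 96} (1974), 409--421.

\bibitem{Med} J. Mederski, Solutions to a nonlinear Schr\"odinger equation
with periodic potential and zero on the boundary of the spectrum, Topol.
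Methods Nonlinear Anal. {\bf 46} (2015); arXiv:1308.4320.

\bibitem{Pankov} A. Pankov, Periodic nonlinear Schr\"odinger equation with
application to photonic crystals, Milan J. Math. {\bf 73} (2005), 259--287.

\bibitem{PS} D. Pelinovsky and G. Schneider, Justification of the coupled-mode
approximation for a nonlinear elliptic problem with a periodic potential,
Appl. Anal. {\bf 86} (2007), 1017--1036; arXiv:0704.2121.

\bibitem{PSK} D.E. Pelinovsky, A.A. Sukhorukov and Yu.S. Kivshar, Bifurcations
and stability of gap solitons in periodic potentials, Phys. Rev. E {\bf 70}
(2004), 036618.

\bibitem{SVM} J.A. Sanders, F. Verhulst and J. Murdock, {\em Averaging Methods
in Nonlinear Dynamical Systems}, 2nd ed., Springer, 2007.

\bibitem{SU} G. Schneider and H. Uecker, Nonlinear coupled mode dynamics in
hyperbolic and parabolic periodically structured spatially extended systems,
Asymptot. Anal. {\bf 28} (2001), 163--180.

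\bibitem{SSS} C.M. de Sterke, D.G. Salinas and J.E. Sipe, Coupled-mode theory
for light propagation through deep nonlinear gratings, Phys. Rev. E {\bf 54}
(1996), 1969--1989.

\bibitem{SS} C.M. de Sterke and J.E. Sipe, Gap solitons, Progress in Optics
{\bf 33} (1994), 203--260.

\bibitem{WZ} M. Willem and W. Zou, On a Schr\"odinger equation with periodic
potential and spectrum point zero, Indiana Univ. Math. J. {\bf 52} (2003),
109--132.

\end{thebibliography}

\end{document}
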